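\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\scurve}{\Sigma_{\phi}}
\newcommand{\snetwork}{\mathcal{S}(0)}
\newcommand{\strip}{\mathcal{Z}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\spin}{\mathfrak{s}}
\newcommand{\ori}{|\mathfrak{o}|}
\newcommand{\R}{\mathbb{R}}

\title{Family Floer theory and non-abelianization\\ without adiabatic degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\scurve$ be the spectral curve of a real-exact complete GMN quadratic differential. Nho proved that, for small $\epsilon$, the family Floer cohomology of $\epsilon\scurve$ computes the non-abelianization map of Gaiotto, Moore and Neitzke. We give a short proof, which works for every $\epsilon>0$. The degeneration of holomorphic discs to flow trees is replaced by Stokes' theorem for an explicit $1$-form, which forces a holomorphic strip to stay above a single horizontal trajectory.
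\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of results}

Fix a closed Riemann surface $C$ and a \emph{complete GMN quadratic differential} $\phi$ on it. Thus $\phi$ is meromorphic with at least one zero and at least one pole, its zeroes are simple, and its poles are not \cite[Definition 2.3]{Nho}. Removing the poles from $C$ gives $\tC$, and removing the zeroes as well gives $C^{\circ}$. The square roots of $\phi$ sweep out the \emph{spectral curve} $\scurve$, a smooth branched double cover $\pi:\scurve\to\tC$. Taking real parts of covectors makes $\scurve$ a Lagrangian in $T^{\ast}\tC$. We call $\phi$ \emph{real-exact} if the real Liouville form $\lambda$ is exact on $\scurve$.

A rank one local system on $\scurve^{\circ}=\pi^{-1}(C^{\circ})$ is \emph{almost flat} if it has monodromy $-1$ around each ramification point. An almost flat complex local system $\cL$ produces a rank two local system on $\tC$ in two ways. The first is the \emph{non-abelianization} of Gaiotto, Moore and Neitzke \cite{GMN}, which cuts $\pi_{\ast}\cL$ along the spectral network $\snetwork$ and reglues it by unipotent maps. For the second, choose a spin structure $\spin$ on $C$ and an almost flat $GL(1;\mathbb{Z})$-local system $\cB$. Then $\tilde{\spin}=\pi^{\ast}\spin\otimes\cB$ and $\cL\otimes\cB$ extend over $\scurve$, and $\spin$ induces spin structures $\mathfrak{f}_z$ on the cotangent fibres $F_z$. If $\phi$ is real-exact, continuation maps turn
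\[
HF_{\epsilon}(\scurve,\cL,\spin,\cB;\mathbb{C}):\ z\mapsto HF(\epsilon\scurve,F_z,\tilde{\spin},\mathfrak{f}_z,\cL\otimes\cB;\mathbb{C})
\]
into a local system. Nho \cite[Theorems 1.1 and 2.7]{Nho} showed that the two constructions agree when $\epsilon$ is small. We reprove this without the restriction on $\epsilon$.

\begin{theorem}\label{thm:main}
Let $\phi$ be real-exact, and let $\cL$, $\spin$ and $\cB$ be as above. For every $\epsilon>0$, the local system $HF_{\epsilon}(\scurve,\cL,\spin,\cB;\mathbb{C})$ is isomorphic to the non-abelianization of $\cL$.
\end{theorem}

The analytic core of \cite{Nho} is a non-existence theorem for holomorphic strips. Real-exact differentials are saddle-free, and for saddle-free $\phi$ the flat coordinate $x+iy=\int\sqrt{\phi}$ identifies each component of $\tC-\snetwork$ with a horizontal strip or a half-plane. A \emph{band} is a subset $\{a<y<b\}$ of such a component. Write $g^{\phi}=dx^2+dy^2$ for the flat metric on $C^{\circ}$.

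\begin{theorem}\label{thm:strips}
Let $\phi$ be saddle-free, let $g$ be a Riemannian metric on $\tC$, and let $J$ be its Sasaki almost complex structure or a conical deformation of it. Suppose that $g=g^{\phi}$ on a band containing $z$. Then for every $\epsilon>0$, every $J$-holomorphic strip between $\epsilon\scurve$ and $F_z$ is constant.
\end{theorem}

This contains \cite[Theorem 1.2]{Nho}. The metric $g^{\phi}_{\delta}$ used there equals $g^{\phi}$ outside small discs about the zeroes, and the region $C(\delta;E)$ is a bounded part of a union of bands missing these discs. Neither the energy cut-off $E$ nor the threshold $\epsilon_0(\delta;E)$ is needed.

The idea of the proof is the following. Let $\chi(y)\geq0$ be a bump function supported in the band, and put
\[
\beta=\chi(y)\,p^y\,dy .
\]
A band runs from a pole to a pole, so $\beta$ extends by zero to all of $T^{\ast}\tC$. It vanishes on the spectral curve, where $p^y=0$, and on the fibre, where $dy=0$. Its differential is non-negative on $J$-complex lines. By Stokes' theorem, $y$ is constant on any strip, so the strip lies above the horizontal trajectory through $z$. There the spectral curve is a pair of disjoint lines, and the same argument in the variable $x$ shows that the strip is constant. The argument applies unchanged to continuation strips along horizontal arcs. Along vertical arcs, positivity of energy suffices. Together these two computations give Theorem \ref{thm:main}.

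Nho's proof adapts Ekholm's Morse flow tree analysis \cite{Ekh}. It uses a reverse isoperimetric inequality, gradient estimates and subdivisions of the domain, followed by a Gromov compactness argument for short paths. Casals and Nho \cite{CN} extended the theorem to higher rank, again in the adiabatic limit, and flow trees also underlie the skein-valued versions in \cite{ELPS,HTY}. Our argument needs the flat structure of a quadratic differential, and we claim nothing in higher rank.

Several ingredients are borrowed. The Floer-theoretic definitions, the energy argument across a wall and the outline of the sign computation come from \cite[Sections 3.2, 6.1.3 and 6.2.2]{Nho}. The computation at a zero is from \cite[Section 5.6]{GMN}. Projecting a curve to one factor where the complex structure splits is a familiar device (see for instance \cite{ES}), and the way we apply Stokes' theorem is modelled on \cite[Lemma 7.2]{AS}. Nho uses Stokes' theorem, with a different form, for the single example $\phi=z\,dz^2$ \cite[Section 4.3]{Nho}. What we add is the observation that $\beta$ confines strips for every saddle-free $\phi$.

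\subsection{Set-up}

Section \ref{sec:quad} recalls the geometry of $\phi$ and the definition of non-abelianization. Section \ref{sec:strips} proves Theorem \ref{thm:strips}. Section \ref{sec:floer} constructs the Floer cohomology local system, including the compactness estimate, and Section \ref{sec:wall} proves Theorem \ref{thm:main}.

No result of \cite{Nho} is used. We quote the classical trajectory structure of a quadratic differential (Proposition \ref{prop:chambers}) and the general foundations of exact Lagrangian Floer theory (Section \ref{sec:transport}).

\subsection{Conventions}

\begin{itemize}
\item We take $\lambda=p\,dq$, $\omega=d\lambda$ and $i_{X_H}\omega=-dH$.
\item The strip $\strip=\R\times[0,1]$ has coordinate $s+it$, with the input at $s=-\infty$.
\item We fix $\epsilon>0$, write $V=\epsilon\scurve$, and identify $V$ with $\scurve$ by scaling.
\item The letter $r$ denotes the function $|p|_g$ on $T^{\ast}\tC$.
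\end{itemize}

\section{Quadratic differentials}\label{sec:quad}

We first describe the chambers of $\phi$, and then state the precise form of Theorem \ref{thm:main}.

\subsection{Domain decomposition}

A flat coordinate $x+iy=\int\sqrt{\phi}$ on $C^{\circ}$ is unique up to sign and translation. With dual fibre coordinates $p^x,p^y$, we have
\begin{equation}\label{eq:flat}
\lambda=p^x\,dx+p^y\,dy,\qquad V=\{p^x=\pm\epsilon,\ p^y=0\}.
\end{equation}
An arc is \emph{horizontal} if $y$ is constant on it, and \emph{vertical} if $x$ is. Three horizontal trajectories, the \emph{walls}, leave each zero. The walls and zeroes form the spectral network $\snetwork$. We say that $\phi$ is \emph{saddle-free} if no wall runs into a zero.

\begin{proposition}[{\cite{Str}, \cite[Sections 3.4--3.5 and Lemma 3.1]{BS}}]\label{prop:chambers}
If $\phi$ is saddle-free, then $\tC-\snetwork$ has finitely many components, called chambers. A flat coordinate identifies each chamber with $\{0<y<h\}\subset\mathbb{C}$ for some $0<h\leq\infty$. The surface $\tC$ is obtained by gluing the closures of these strips and half-planes along their boundary lines, each of which consists of a zero and two walls.
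\end{proposition}

In particular, the subsets $\{a\leq y\leq b\}$ of a chamber, and $\{y\geq a\}$ of a half-plane, are closed in $\tC$ whenever $0<a\leq b<h$.

Now let $\phi$ be real-exact, with $\lambda|_{\scurve}=dW$. The involution exchanging the sheets negates $\lambda$, so we may take $W$ to be odd. Then $W$ vanishes at the ramification points. By \eqref{eq:flat}, $dW=\pm dx$. Hence $W$ is constant on lifts of vertical arcs and strictly monotone on lifts of walls, and the latter shows that $\phi$ is saddle-free. We translate $x$ in each chamber so that $W=\pm x$ on the two sheets.

The function $|W|$ descends to $\tC$. Let $K_L$ be the set $\{|W|\leq L\}$ with the part $\{y>L\}$ of each half-plane removed. It is a finite union of closed rectangles, and the interiors of the $K_L$ exhaust $\tC$.

For Floer theory we fix a metric $g$ on $\tC$ that equals $g^{\phi}$ outside discs about the zeroes. We take the discs so small that each chamber contains a band missing them. Choose one such band in each chamber, and let $C^{\flat}$ be their union.

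\subsection{Non-abelianization}

For each wall $w$, choose an embedded vertical arc $\alpha(w)\subset C^{\circ}$ that crosses $w$ once, meets no other wall, and has both endpoints in $C^{\flat}$. These are the \emph{short paths}, and their endpoints form the set $\mathcal{P}_C$ of base points. On the two lifts of $\alpha(w)$, the function $W$ takes opposite non-zero constant values. We label the lifts $+$ and $-$ by the sign of $W$. Equivalently, $\int\sqrt{\phi}$ increases outwards along $w$ on the sheet labelled $+$.

For a path $\alpha$ in $C^{\circ}$, let $\Phi(\alpha)$ be the parallel transport of $\pi_{\ast}\cL$.

\begin{definition}[{\cite{HN}, \cite[Definition 2.6]{Nho}}]\label{def:pair}
Let $E$ be a rank two local system on $\tC$ with parallel transport $\Gamma$. Then $\cL$ and $E$ form a $\mathcal{W}$-pair, or $E$ is a non-abelianization of $\cL$, if there are identifications $E_b\cong(\pi_{\ast}\cL)_b$ for $b\in\mathcal{P}_C$ under which:
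\begin{enumerate}
\item[(i)] $\Gamma(\alpha)=\Phi(\alpha)$ for each path $\alpha$ between base points that stays in one chamber;
\item[(ii)] $\Gamma(\alpha(w))=(\mathrm{Id}+\mu_w)\,\Phi(\alpha(w))$ for each wall $w$, where $\mu_w$ kills the $+$ summand and maps the $-$ summand into the $+$ summand.
\end{enumerate}
\end{definition}

\begin{lemma}[{\cite[Section 5.6]{GMN}}]\label{lem:unique}
The maps $\mu_w$, and hence the isomorphism class of $E$, are determined by $\cL$.
\end{lemma}

\begin{proof}
The definition presents $E$ as $\pi_{\ast}\cL$, reglued by a unipotent map along each wall. Trivialize the two sheets of $\cL$ along a small loop around a zero, cut open at one point. The $+$ sheet alternates over the three walls. The monodromy of $\pi_{\ast}\cL$ exchanges the sheets and squares to $-1$. Since $E$ has trivial monodromy along the loop, after rescaling one basis vector we get
\[
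\begin{pmatrix}1&c\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\b&1\end{pmatrix}
\begin{pmatrix}1&a\\0&1\end{pmatrix}
=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
where the three factors are the jumps of $E$. The only solution is $a=c=1$, $b=-1$.
\end{proof}

Theorem \ref{thm:main} therefore follows from the next statement.

\begin{theorem}\label{thm:pair}
Let $\phi$ be real-exact. For every $\epsilon>0$ and every choice of short paths, $\cL$ and $HF_{\epsilon}(\scurve,\cL,\spin,\cB;\mathbb{C})$ form a $\mathcal{W}$-pair.
\end{theorem}

\section{Holomorphic strips}\label{sec:strips}

Here we define continuation strips, prove the barrier lemma, and deduce Theorem \ref{thm:strips}. Exactness plays no role in this section.

\subsection{Continuation strips}

Split $TT^{\ast}\tC$ into horizontal and vertical parts with the Levi-Civita connection of $g$, and set
\[
J=\begin{pmatrix}0&\rho(r)^{-1}g^{-1}\\-\rho(r)\,g&0\end{pmatrix},
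\]
where $\rho$ is smooth, positive, and equal to $1$ near $0$. The Sasaki structure is the case $\rho\equiv1$. The conical deformations have $\rho(r)=r$ for large $r$.

Call an almost complex structure \emph{split} over $U\subset C^{\circ}$ if, on $T^{\ast}U$, it preserves the planes $\langle\partial_x,\partial_{p^x}\rangle$ and $\langle\partial_y,\partial_{p^y}\rangle$. For any $\rho$, the structure $J$ is split over every open set on which $g=g^{\phi}$.

Let $\alpha:\R\to\tC$ be a smooth path from $z\in C^{\circ}$ to $z'\in C^{\circ}$, constant for large $|s|$. Choose vector fields $\xi_s$ on $\tC$ with $\xi_s(\alpha(s))=\alpha'(s)$, supported in a fixed compact set and vanishing for large $|s|$. Let $f_s$ be their flow, with $f_s=\mathrm{id}$ for $s\ll0$. Its cotangent lift $\psi_s$ is the Hamiltonian flow of $H_s(q,p)=p(\xi_s(q))$. It preserves $\lambda$, commutes with fibre dilations, and takes $F_z$ to $F_{\alpha(s)}$. Put
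\[
V_s=\psi_s^{-1}(V),\qquad J_s=\psi_s^{\ast}J.
\]
Let $J_{s,t}$ be a family of $\omega$-compatible almost complex structures that equals $J_s$ outside a compact subset of $\strip\times T^{\ast}\tC$. We call $(\xi_s,J_{s,t})$ a \emph{datum} for $\alpha$. It is \emph{unperturbed} if $J_{s,t}=J_s$.

Following \cite[Section 3.2.2]{Nho}, a \emph{continuation strip} is a map $u:\strip\to T^{\ast}\tC$ with
\begin{equation}\label{eq:cont}
\partial_su+J_{s,t}\,\partial_tu=0,\qquad u(s,0)\in V_s,\qquad u(s,1)\in F_z,
\end{equation}
such that $\psi_s(u(s,\cdot))$ converges to a point $u_{\mathrm{in}}\in V\cap F_z$ as $s\to-\infty$, and to a point $u_{\mathrm{out}}\in V\cap F_{z'}$ as $s\to+\infty$. These intersections are transverse, so the convergence is exponential with all derivatives \cite{RS}, and the ends contribute nothing to Stokes' theorem. For the unperturbed datum with $\xi_s=0$, we recover the $J$-holomorphic strips between $V$ and $F_z$.

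\subsection{The barrier lemma}

\begin{lemma}\label{lem:barrier}
Let $u$ be a continuation strip, and let $\beta$ be a $1$-form, defined near the closure of its image, whose pullback to $\partial\strip$ vanishes. Let $(q,p)$ be either $(x,p^x)$ or $(y,p^y)$, defined over an open set $U\subset C^{\circ}$ over which $J_{s,t}$ is split. Suppose that $d\beta=a\,dp\wedge dq$ with $a>0$ on $T^{\ast}U$, and that $d\beta=0$ elsewhere.

If $u$ meets a level set of $q$ in $T^{\ast}U$ that is closed in the domain of $\beta$, then $u$ lies in this level set and $p\circ u$ is constant.
\end{lemma}

\begin{proof}
Over $U$, let $\zeta$ be the component of $\partial_su$ in the plane $\langle\partial_q,\partial_p\rangle$. Since $J_{s,t}$ is split, the component of $\partial_tu$ in this plane is $J_{s,t}\zeta$. By Stokes' theorem,
\[
0=\int_{\strip}u^{\ast}d\beta=\int_{u^{-1}(T^{\ast}U)}a\;\omega(\zeta,J_{s,t}\zeta)\,ds\,dt .
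\]
So $\zeta=0$, and $q\circ u$ and $p\circ u$ are locally constant on $u^{-1}(T^{\ast}U)$. The preimage of the level set is then open, closed and non-empty, so it is all of $\strip$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:strips}}

Theorem \ref{thm:strips} is the case of a constant arc in the following proposition.

\begin{proposition}\label{prop:horizontal}
Let $\alpha$ be a horizontal arc in a band $B$ on which $g=g^{\phi}$. There is an unperturbed datum for $\alpha$ such that $f_s$ is a translation near $z$ and every continuation strip is constant. If $\alpha$ is constant, this datum has $\xi_s=0$.
\end{proposition}

\begin{proof}
Write $\alpha(s)=(x_0+l(s),y_0)$, with $l(s)=0$ for $s\ll0$. Take
\[
\xi_s=l'(s)\,\kappa_1(x)\,\kappa_2(y)\,\partial_x,
\]
where the cut-off $\kappa_1\kappa_2$ has compact support in $B$, and both factors equal $1$ near the arc. For small $\eta>0$, the band $B'=\{|y-y_0|<\eta\}$ has closure in $B$, and on it
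\[
f_s(x,y)=(\tau_s(x),y),\qquad\text{with }\tau_s(x)=x+l(s)\text{ for }|x-x_0|<\eta .
\]
Over $B'$ we have $\psi_s(x,y,p^x,p^y)=(\tau_s(x),\,y,\,p^x/\tau_s'(x),\,p^y)$. Hence $J_s$ is split over $B'$, and there
\[
V_s=\{p^x=\pm\epsilon\,\tau_s'(x),\ p^y=0\}.
\]
Let $\chi$ be a smooth function that is positive on $(-\eta,\eta)$ and zero elsewhere, and let $u$ be a continuation strip.

\emph{Step 1.} The form $\beta=\chi(y-y_0)\,p^y\,dy$ extends by zero to $T^{\ast}\tC$, because closed sub-bands are closed in $\tC$. It is zero at every point of $V_s$, and it restricts to zero on $F_z$. Also $d\beta=\chi(y-y_0)\,dp^y\wedge dy$. The strip meets the closed level set $\{y=y_0\}$ along $t=1$. By Lemma \ref{lem:barrier}, $y\circ u\equiv y_0$ and $p^y\circ u$ is constant.

\emph{Step 2.} Now $u$ lies over $B'$, where the two sheets of $V_s$ are distinguished by the sign of $p^x$. So $p^x=c\,\tau_s'(x)$ along $t=0$, for one fixed $c\in\{\pm\epsilon\}$. On $T^{\ast}B'$ consider
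\[
\beta=\chi(x-x_0)\,(p^x-c)\,dx,\qquad d\beta=\chi(x-x_0)\,dp^x\wedge dx .
\]
This form vanishes along $t=0$, since $\tau_s'=1$ wherever $\chi(x-x_0)\neq0$. It also restricts to zero on $F_z$. By Lemma \ref{lem:barrier}, $x\circ u\equiv x_0$ and $p^x\circ u$ is constant. Thus $u$ is constant.
\end{proof}

\section{The Floer cohomology local system}\label{sec:floer}

From now on $\phi$ is real-exact, $g$ is the metric fixed in Section \ref{sec:quad}, and $J$ is conical, as in \cite{Nho}. We bound the continuation strips, define parallel transport, and compute the contribution of a constant strip.

\subsection{Energy and confinement}

Let $u$ be a continuation strip, and let $v(s)=\psi_s(u(s,0))$ be its boundary path in $V$. Since $\psi_s^{\ast}\lambda=\lambda$ and $\lambda(X_{H_s})=H_s$, we have $\lambda(v')=\lambda(\partial_su)+H_s(v)$ along $t=0$. As $\lambda$ vanishes on $F_z$, Stokes' theorem gives
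\begin{equation}\label{eq:energy}
\int_{\strip}|\partial_su|^2=\int_{\strip}u^{\ast}\omega=\epsilon W(u_{\mathrm{out}})-\epsilon W(u_{\mathrm{in}})-\int_{\R}H_s(v(s))\,ds .
\end{equation}

\begin{proposition}\label{prop:compact}
The continuation strips of a datum have bounded energy and lie in a common compact set. The bounds are uniform in compact families of data, and also when two paths are concatenated with an arbitrarily long pause between them.
\end{proposition}

\begin{proof}
The energy is bounded by \eqref{eq:energy}, because $H_s$ is bounded on $V$ and vanishes for large $|s|$.

\emph{Step 1: the base.} Choose $L$ so that $z\in K_L$ and, outside $K_L$, we have $g=g^{\phi}$, $\xi_s=0$ and $J_{s,t}=J$. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,L]$ and $\chi'>0$ on $(L,\infty)$. Over $U=\{|W|>L\}$ we use the flat coordinates with $x=|W|$, so that $x$ and $p^x$ are globally defined. Put
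\[
\beta=-\chi(x)\,dp^x,\qquad d\beta=\chi'(x)\,dp^x\wedge dx,
\]
extended by zero. Its pullback to $\partial\strip$ vanishes, as $p^x$ is locally constant on $V$ and $z\notin U$. By Lemma \ref{lem:barrier}, a strip entering $T^{\ast}U$ would lie entirely in it, which is impossible since $z\notin U$. The form $-\chi(y)\,dp^y$ likewise excludes the part $\{y>L\}$ of each half-plane. So all strips lie over $K_L$.

\emph{Step 2: the fibres.} We use a maximum principle of a standard kind; compare \cite[Section 3]{SeiB} and \cite{Oh}. Put $r_s=r\circ\psi_s$, and let dots denote $s$-derivatives. Choose $R_0>\sup_Vr$ so that $J_{s,t}=J_s$ and $\rho(r_s)=r_s$ on $\{r_s\geq R_0\}$. In this region $J_s$ is invariant under dilation, $\lambda\circ J_s=dr_s$, and $|\lambda|^2=r_s$ in the metric $\omega(\cdot,J_s\cdot)$. This metric and the functions $r_s,\dot r_s,\ddot r_s$ are all homogeneous of degree one under dilation. Hence there is $A>0$ with
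\[
|d\dot r_s|\leq A\sqrt{r_s},\qquad|\ddot r_s|\leq A\,r_s .
\]
Let $R(s,t)=r_s(u(s,t))$ and $m=|\partial_su|/\sqrt{R}$. Where $R>R_0$, equation \eqref{eq:cont} gives
\[
\partial_tR=-\lambda(\partial_su),\qquad\partial_sR=\lambda(\partial_tu)+\dot r_s(u),\qquad
\Delta R=|\partial_su|^2+d\dot r_s(\partial_su)+\ddot r_s(u).
\]
Therefore
\begin{equation}\label{eq:laplace}
|\partial_t\log R|\leq m,\qquad \Delta R/R\geq m^2-Am-A .
\end{equation}
Set $k=A+1$ and $\varphi(t)=e^{k(1-t)}$. We claim that $\log R+\varphi\leq\log R_0+e^k$.

Suppose not. Since $R<R_0$ along $t=0$ and near both ends, $\log R+\varphi$ attains its maximum at a point with $R>R_0$ and $t>0$. This point is not on $t=1$, because there $\partial_tR=0$ and $\varphi'<0$. At an interior maximum, $\partial_s\log R=0$ and $\partial_t\log R=k\varphi$. So $m\geq k\varphi\geq A$, and \eqref{eq:laplace} yields
\[
\Delta(\log R+\varphi)=\frac{\Delta R}{R}-k^2\varphi^2+k^2\varphi\ \geq\ -Ak\varphi-A+k^2\varphi=k\varphi-A>0 .
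\]
This is a contradiction, and the claim follows.

The bounds involve only $L$, $R_0$, $A$, the values of $W$ at the ends, and $\int\sup_V|H_s|\,ds$. These are uniform in the stated families.
\end{proof}

\subsection{Parallel transport}\label{sec:transport}

Give $T^{\ast}\tC$ its standard grading, in which the fibres have constant phase. Over $C^{\circ}$ the Lagrangian $V$ is transverse to the fibres, and any loop in $V$ can be pushed off the ramification points. So $V$ can be graded. The degree of $\tilde z\in V\cap F_z$ is locally constant on the connected surface $\scurve^{\circ}$, and we normalize it to be zero.

Each $\tilde z\in\scurve^{\circ}$ has an orientation line $\ori_{\tilde z}$, a free $\mathbb{Z}$-module of rank one \cite[Section 11]{Sei}. These lines form a local system $\ori$ on $\scurve^{\circ}$. For $z\in C^{\flat}$, all $J$-holomorphic strips between $V$ and $F_z$ are constant by Theorem \ref{thm:strips}. Constant strips are regular (see Lemma \ref{lem:constant}). So $J$ is a regular Floer datum with zero differential, and
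\begin{equation}\label{eq:HF}
HF(V,F_z)=\bigoplus_{\tilde z\in\pi^{-1}(z)}\ori_{\tilde z}\otimes(\cL\otimes\cB)_{\tilde z}.
\end{equation}

Let $\alpha$ be a path in $\tC$ between points of $C^{\flat}$. Equip the boundary conditions in \eqref{eq:cont} with the spin structures $\psi_s^{\ast}\tilde{\spin}$ and $\psi_s^{\ast}\mathfrak{f}_{\alpha(s)}$. A regular continuation strip has index zero, and induces an isomorphism $\ori_{u_{\mathrm{in}}}\to\ori_{u_{\mathrm{out}}}$. Its \emph{contribution} is this isomorphism tensored with the transport of $\cL\otimes\cB$ along $v$.

Exactness excludes bubbling, and Proposition \ref{prop:compact} supplies the a priori bounds. The transversality, compactness and gluing theorems of exact Lagrangian Floer theory \cite[Sections 8, 9, 11 and 12]{Sei} therefore apply, and give the following.
\begin{itemize}
\item For given $\xi_s$, a generic $J_{s,t}$ makes all continuation strips regular.
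\item For any regular datum there are finitely many strips. The sum of their contributions is a map $\Gamma(\alpha):HF(V,F_z)\to HF(V,F_{z'})$.
\item The map $\Gamma(\alpha)$ is independent of the datum, and depends only on the homotopy class of $\alpha$ in $\tC$ relative to its endpoints. It respects concatenation, and is the identity for a constant path.
\end{itemize}
The spaces \eqref{eq:HF} and the maps $\Gamma(\alpha)$ are, by definition, the local system $HF_{\epsilon}(\scurve,\cL,\spin,\cB;\mathbb{C})$ of \cite[Section 3.2]{Nho}.

\subsection{Spin structures}

\begin{lemma}\label{lem:spin}
The local system $\ori$ is isomorphic to $\cB$.
\end{lemma}

\begin{proof}
The line $\ori_{\tilde z}$ is defined using a path of Lagrangian planes from $T_{\tilde z}V$ to $T_{\tilde z}F_z$ compatible with the gradings. It is the tensor product of two factors. The first is the orientation line of the determinant of the half-plane Cauchy--Riemann operator of the path. The second is the line associated with the $\mathbb{Z}/2$-torsor of identifications of $\tilde{\spin}$ with $\mathfrak{f}_z$ along the path.

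At each $\tilde z$, use a flat coordinate in which $\tilde z$ lies on the sheet $p^x=+\epsilon$. It is unique up to translation, so $\partial_x,\partial_y,\partial_{p^x},\partial_{p^y}$ is a global symplectic frame along $\scurve^{\circ}$. In this frame the two tangent planes are constant. We may therefore use the same path at every point, namely a quarter turn taking $(\partial_x,\partial_y)$ to $\pm(\partial_{p^x},\partial_{p^y})$. The operator is then independent of $\tilde z$, so the first factor is trivial.

The quarter turn identifies $T_{\tilde z}V$ with $T_{\tilde z}F_z$ by $\pm g^{\phi}\circ d\pi$. The sign is immaterial, since $-1$ is joined to $1$ in $SO(2)$. Under this identification $\mathfrak{f}_z$ corresponds to $\pi^{\ast}\spin$. The second factor is thus the difference between $\pi^{\ast}\spin\otimes\cB$ and $\pi^{\ast}\spin$, which is $\cB$.
\end{proof}

Fix such an isomorphism. As $\cB\otimes\cB$ is canonically trivial, we get $\ori\otimes\cL\otimes\cB\cong\cL$, and \eqref{eq:HF} becomes
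\begin{equation}\label{eq:ident}
HF(V,F_z)\cong(\pi_{\ast}\cL)_z,\qquad z\in C^{\flat}.
\end{equation}

\begin{lemma}\label{lem:constant}
Suppose that $\alpha$ lies in $C^{\circ}$ and that, near $z$, each $f_s$ is a translation in flat coordinates along $\alpha$. Then for any $J_{s,t}$, the two constant maps to $V\cap F_z$ are regular continuation strips. Under \eqref{eq:ident}, their contributions add up to $\Phi(\alpha)$.
\end{lemma}

\begin{proof}
Near $F_z$ we have $V_s=V$, so the constant maps solve \eqref{eq:cont}. For each of them, $v$ is a lift of $\alpha$.

The linearized operator at a constant map is $\partial_s+J_{s,t}\partial_t$, with constant transverse Lagrangian boundary conditions. An element $\zeta$ of its kernel satisfies $\int|\partial_s\zeta|^2=\int\zeta^{\ast}\omega=0$ by Stokes' theorem, so $\zeta=0$. This remains true while we deform $J_{s,t}$ to a constant compatible structure, for which the operator is invertible. So all the operators in the deformation are invertible, and the strip is regular.

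It follows that the map on orientation lines is that of the translation-invariant problem, with the spin structures carried along the boundary by parallel transport. In that problem the constant strip induces the identity. Since $d\psi_s$ preserves the flat frame, this identity corresponds to the parallel transport of $\ori$ along $v$. The contribution is therefore the transport of $\ori\otimes\cL\otimes\cB\cong\cL$ along $v$.
\end{proof}

\section{Wall-crossing analysis}\label{sec:wall}

We compute $\Gamma$ along vertical arcs, and then combine this with Proposition \ref{prop:horizontal}.

\subsection{Vertical arcs}

\begin{proposition}\label{prop:vertical}
Let $\alpha$ be an embedded vertical arc in $C^{\circ}$ with endpoints in $C^{\flat}$. Under \eqref{eq:ident}, every non-zero entry of $\Gamma(\alpha)-\Phi(\alpha)$ goes from a lift of $\alpha$ with smaller $W$ to a lift with strictly larger $W$.
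\end{proposition}

\begin{proof}
Take a flat chart around the arc, in which $\alpha(s)=(x_0,y_0+l(s))$. Put $\xi_s=l'(s)\,\kappa\,\partial_y$, where $\kappa$ is compactly supported in the chart and equals $1$ near the arc. Choose $J_{s,t}$ generically.

The Hamiltonian $H_s=l'(s)\,\kappa\,p^y$ vanishes on $V$. By \eqref{eq:energy}, every continuation strip has energy $\epsilon W(u_{\mathrm{out}})-\epsilon W(u_{\mathrm{in}})$. So a non-constant strip has $W(u_{\mathrm{out}})>W(u_{\mathrm{in}})$. Recall that $W$ is constant on each lift of $\alpha$. The constant strips contribute $\Phi(\alpha)$, by Lemma \ref{lem:constant}.
\end{proof}

\subsection{Proof of non-abelianization}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
We verify Definition \ref{def:pair} for the identifications \eqref{eq:ident}.

(i) Let $\alpha$ join two base points within a chamber. The chamber is contractible, so $\alpha$ is homotopic in it to a concatenation of three arcs in its chosen band: a horizontal arc to the line $\{x=0\}$, a vertical arc along that line, and another horizontal arc.

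For the horizontal arcs, Proposition \ref{prop:horizontal} gives data whose only strips are constant. By Lemma \ref{lem:constant}, these data are regular and $\Gamma=\Phi$. On both lifts of the vertical arc we have $W=0$, so $\Gamma=\Phi$ by Proposition \ref{prop:vertical}. Hence $\Gamma(\alpha)=\Phi(\alpha)$.

(ii) Along a short path $\alpha(w)$, the function $W$ is positive on the $+$ lift and negative on the $-$ lift. By Proposition \ref{prop:vertical}, the only possible non-zero entry of $\Gamma(\alpha(w))-\Phi(\alpha(w))$ goes from the $-$ summand to the $+$ summand. So $\Gamma(\alpha(w))=(\mathrm{Id}+\mu_w)\,\Phi(\alpha(w))$, with $\mu_w$ of the required form.
\end{proof}

Together with Lemma \ref{lem:unique}, this proves Theorem \ref{thm:main}. In particular, the isomorphism class of $HF_{\epsilon}(\scurve,\cL,\spin,\cB;\mathbb{C})$ does not depend on $\epsilon$, $\spin$ or $\cB$.

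\end{document}
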